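# Alternating sums and two-dimensional normal semigroup rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chase, Fiorindo, Holleben, Marangone, Nguyễn, Seceleanu and Singh proved that every two-dimensional normal affine semigroup ring is defined by the $2\times2$ minors of a matrix of monomials. They also described its Gröbner basis, Betti numbers, Hilbert series and associated graded ring. We give a short elementary proof of their whole theorem. The matrix and the Gröbner basis both come from one observation: an alternating sum of an odd number of terms of a monotone sequence lies between its first and last terms. The Betti numbers are then read off the Koszul complex.

## 1. The theorem

Let $\Bbbk$ be any field, let $H$ be a normal affine semigroup of rank two, and let $S=\Bbbk[H]$. As in [C+], the cone of $H$ is assumed to be pointed. The main examples are the weighted Veronese rings, for which
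$$H=\{(a,b)\in\mathbb N^2 : d \text{ divides } w_1a+w_2b\}.$$

Let $v_1,\dots,v_s$ be the minimal generators of $H$, listed in angular order. Let $m_1,\dots,m_s\in S$ be the corresponding monomials, and put $\mathfrak m=(m_1,\dots,m_s)$. Write $S=Q/J$, where $Q=\Bbbk[t_1,\dots,t_s]$ and $t_i\mapsto m_i$. For $A=\{n_1<\dots<n_r\}\subseteq[s]=\{1,\dots,s\}$, put
$$\operatorname{gap}(A)=\#\{\ell : n_{\ell+1}-n_\ell>1\}.$$

**Theorem.**

1. *$J$ is generated by the $2\times 2$ minors of a matrix whose entries are nonconstant monomials.*
2. *A set of $\binom{s-1}{2}$ of these minors generates $J$ minimally and is a Gröbner basis for the lexicographic order with $t_1>\dots>t_s$.*
3. *$\beta_i^Q(S)=i\binom{s-1}{i+1}$ for $i\ge1$.*
4. *The normal ring $S$ is Cohen–Macaulay, and $\operatorname{gr}_{\mathfrak m}S$ is Koszul.*
5. *Suppose $S$ is given as a monomial subring of $\Bbbk[x,y]$. Let $I=(m_1,\dots,m_s)\Bbbk[x,y]$, with fiber ring $\mathcal F(I)=\bigoplus_{n\ge0} I^n/(x,y)I^n$. Then $\operatorname{gr}_{\mathfrak m}S\cong\mathcal F(I)$ as graded algebras if and only if no $m_i$ divides another in $\Bbbk[x,y]$.*
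6. *Suppose $S$ is graded with $\deg m_k=d_k>0$, and put $d_A=\sum_{k\in A}d_k$. Then for $i\ge 1$,*
$$\beta^Q_{i,j}(S)=\sum_{A\subseteq[s],\ |A|=i+1,\ d_A=j}\operatorname{gap}(A).$$
7. *For such a grading, the Hilbert series is*
$$\operatorname{HS}(z,S)=\frac{1+\sum_{A\subseteq[s]}(-1)^{|A|+1}\operatorname{gap}(A)\,z^{d_A}}{\prod_{k=1}^s(1-z^{d_k})}.$$
8. *$\beta_i^S(\Bbbk)=(s-2)^{i-2}(s-1)^2$ for $i\ge2$, with the convention $0^0=1$.*

Parts (1)–(7) form the main theorem in the introduction of [C+]. Part (8) is included in its restatement as [C+, Theorem 3.5].

**The hypothesis in (5).** In [C+, Theorem 2.9], part (5) is proved for convex semigroup rings that are *closed under monomial division*. This means that a quotient of monomials of $S$ lies in $S$ whenever it lies in $\Bbbk[x,y]$. Weighted Veronese rings have this property. It implies that no minimal generator divides another, so our (5) contains that result.

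The introduction of [C+] omits the division hypothesis, but some hypothesis is needed. The ring $\Bbbk[xy^2,xy,x^2y]$ is normal and convex, yet $I=(xy)$, so $\mathcal F(I)$ has dimension one. Part (5) gives the exact condition.

### Previous work

Several parts of the theorem predate [C+].

- Riemenschneider [R1, R2] found equations for these rings and wrote them as generalized minors of a "quasi-determinant"; see also [St].
- Wahl [W] found the total Betti numbers for all rational surface singularities.
- Harris and Wehlau [HW] proved (2), apart from the determinantal form, and (3) for invariant rings of cyclic groups. They reduce the graded Betti numbers to those of the initial ideal by a lifting theorem for resolutions from [CHW], and then apply Hochster's formula.
- Part (8) is in [LS] and [PRS]. For the Koszul property of Cohen–Macaulay rings of minimal multiplicity, see [HRW].

The only proof of the full theorem that I know is the one in [C+]. It reduces to Veronese rings, proves by cases that their generators form a convex sequence, and applies the structure theorem of [HQS] for fiber rings of convex ideals. The matrix is assembled from blocks determined by the corners of the sequence. It is filled in by induction, with six types of minors to check, and the equations are lifted from $\operatorname{gr}_{\mathfrak m}S$ by successive approximation. The Betti numbers use results of Reisner, Fröberg, Herzog–Kühl, Hochster, Peeva and Herzog–Iyengar.

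### What is new

Apart from the exact condition in (5), the contribution of this paper is the proof.

- **The matrix is defined in one step, by alternating sums** (Section 2). This needs no convexity, corners, blocks or fiber rings, and all minors are checked at once. The same estimate gives the Gröbner basis.
- **The Betti numbers are computed directly** (Section 4). A single observation about long exact sequences replaces the lifting and cancellation theorems used in [HW] and [C+]. It also proves (8).

Some ideas are borrowed. The staircase pattern of our matrix appears in [C+, Construction 2.6] for runs of consecutive corners; we use it throughout. Restricting factorizations by comparing coordinates, and separating standard monomials by slope, both occur in [HW]. The filtration argument is a standard device (compare [F]), and the computation of its quotients is Hochster's argument [Ho] for a path. All of these steps are proved below.

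Besides basic facts on Gröbner bases and on the Koszul and bar complexes, we use only three textbook results:

- A normal affine semigroup is the intersection of the group it generates with the rational cone it spans [BH, §6.1].
- The Auslander–Buchsbaum formula: $\operatorname{depth}S=s-\operatorname{pd}_QS$ [BH, §1.3].
- A standard graded algebra $G$ defined by a Gröbner basis of quadrics is Koszul, that is, $\operatorname{Tor}^G_i(\Bbbk,\Bbbk)$ is concentrated in degree $i$. In that case $\sum_i\beta_i^G(\Bbbk)z^i=1/\operatorname{HS}(-z,G)$ [CDR].

## 2. The matrix

The cone of $H$ is cut out by two integral linear forms. Taking these as coordinates, we have
$$H=L\cap\mathbb N^2\quad\text{for a subgroup } L\subseteq\mathbb Z^2 .$$
No generator $v_i=(a_i,b_i)$ is coordinatewise below another, since their difference would then lie in $H$. After exchanging the coordinates if necessary, we therefore have
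$$a_1<a_2<\dots<a_s,\qquad b_1>b_2>\dots>b_s. \tag{2.1}$$

Grade $Q$ by $\deg t_i=v_i$. There are finitely many monomials of each degree. The *length* $|\mu|$ of a monomial $\mu\in Q$ is the sum of its exponents.

**Lemma 1.** *If $i<j$ and $j-i$ is even, then*
$$w=v_i-v_{i+1}+v_{i+2}-\dots+v_j$$
*is the degree of a nonconstant monomial in $t_{i+1},\dots,t_{j-1}$.*

*Proof.* Write $w=(a,b)$. Grouping the terms in two ways gives
$$a=a_i+(a_{i+2}-a_{i+1})+\dots+(a_j-a_{j-1})>a_i,$$
$$a=a_j-(a_{i+1}-a_i)-\dots-(a_{j-1}-a_{j-2})<a_j.$$
Likewise $b_j<b<b_i$. So $w$ is a nonzero element of $L\cap\mathbb N^2=H$, and hence a nonempty sum of generators. Each summand $v_k$ satisfies $a_k\le a<a_j$ and $b_k\le b<b_i$, so $i<k<j$. ∎

Define $u_0,\dots,u_s\in L$ by $u_0=0$ and $u_{k-1}+u_k=v_k$. If $0\le p<q\le s$ and $q-p$ is odd, then
$$u_p+u_q=v_{p+1}-v_{p+2}+\dots+v_q .$$
For each such pair, choose a nonconstant monomial $M_{pq}=M_{qp}$ of degree $u_p+u_q$ as follows. If $q=p+1$, take $t_q$. Otherwise use Lemma 1 to take a monomial in the variables $t_k$ with $p+1<k<q$. Let
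$$M=(M_{pq})_{p\text{ even},\ q\text{ odd}},\qquad 0\le p,q\le s .$$

In the minor with rows $p,p'$ and columns $q,q'$, both terms have degree $u_p+u_{p'}+u_q+u_{q'}$. Hence the ideal $I_2(M)$ of $2\times2$ minors is contained in $J$.

Now let $i,j\in[s]$ with $j\ge i+2$. The four indices $i-1<i<j-1<j$ select two rows and two columns of $M$. The resulting submatrix has main diagonal $t_i,t_j$. Its other two entries have the form $M_{pq}$ with $p\in\{i-1,i\}$ and $q\in\{j-1,j\}$. By construction they involve only variables $t_k$ with $i<k<j$. (If $q=p+1$, the entry is $t_{i+1}$.) So this minor is
$$f_{ij}=t_it_j-g_{ij},\qquad g_{ij}\text{ a monomial of length}\ge2\text{ in }t_{i+1},\dots,t_{j-1}. \tag{2.2}$$
In particular, its lexicographic leading term is $t_it_j$.

**Example.** For weights $(1,29)$ and $d=47$, the generators are
$$(0,47),\ (1,34),\ (2,21),\ (3,8),\ (7,3),\ (18,1),\ (47,0).$$
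With the entries $M_{k-1,k}=t_k$ boxed, we can take
$$M=\begin{pmatrix}
\boxed{t_1}&t_2&t_3t_4&t_4^2t_5^4\\
\boxed{t_2}&\boxed{t_3}&t_4^2&t_5^5\\
t_3&\boxed{t_4}&\boxed{t_5}&t_6^2\\
t_4^2t_5&t_5^2&\boxed{t_6}&\boxed{t_7}
\end{pmatrix}.$$
For instance, $M_{05}=t_3t_4$ because $v_1-v_2+v_3-v_4+v_5=(5,29)=v_3+v_4$.

## 3. Standard monomials

Call a monomial of $Q$ *standard* if it is divisible by no $t_it_j$ with $j\ge i+2$. Equivalently, it has the form $t_k^pt_{k+1}^q$ with $1\le k<s$ and $p,q\ge0$.

**Lemma 2.** *Each $h\in H$ is the degree of exactly one standard monomial. Among all monomials of degree $h$, this one is lexicographically smallest and has maximal length.*

*Proof.* By (2.1), the vectors $v_1,\dots,v_s$ turn strictly clockwise in the first quadrant. So consecutive ones are linearly independent, and the cones they span meet only in common boundary rays or at the origin. Distinct standard monomials therefore have distinct degrees.

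Start with any monomial of degree $h$, and repeatedly replace a factor $t_it_j$ with $j\ge i+2$ by $g_{ij}$. By (2.2), each step preserves the degree, lowers the monomial lexicographically, and does not shorten it. The process must stop, and it stops at the standard monomial of degree $h$. ∎

In particular, the standard monomials form a $\Bbbk$-basis of $S$.

**Proof of (1) and (2).** The ideal $J$ is homogeneous and contains no monomial, so each nonzero homogeneous element of $J$ has at least two terms. By Lemma 2 its leading monomial is not standard, and is therefore divisible by the leading term of some $f_{ij}$. Thus the $\binom{s-1}{2}$ minors $f_{ij}$ form a Gröbner basis of $J$, and
$$J=(f_{ij})\subseteq I_2(M)\subseteq J .$$

Put $\mathfrak n=(t_1,\dots,t_s)$. By (2.2) we have $J\subseteq\mathfrak n^2$, and the length-two part $f_{ij}^*$ of $f_{ij}$ has leading term $t_it_j$. So the $f_{ij}$ are linearly independent modulo $\mathfrak n^3\supseteq\mathfrak nJ$. Hence they generate $J$ minimally. ∎

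**Proof that $G=\operatorname{gr}_{\mathfrak m}S$ is Koszul.** The ideal $\mathfrak m^n$ is spanned by the images of the monomials of length at least $n$. By Lemma 2, the standard monomials of length at least $n$ are a basis of it. Therefore
$$\text{the standard monomials of length $n$ are a basis of } G_n=\mathfrak m^n/\mathfrak m^{n+1}. \tag{3.1}$$

Write $G=Q/J^*$, graded by length. Each $f_{ij}^*$ lies in $J^*$, so the initial ideal of $J^*$ contains $(t_it_j: j\ge i+2)$. By (3.1) these two monomial ideals have the same Hilbert function, so they are equal. Thus the quadrics $f_{ij}^*$ form a Gröbner basis of $J^*$, and $G$ is Koszul. ∎

**Proof of (5).** If one $m_i$ divides another, then $\dim_\Bbbk\mathcal F(I)_1<s=\dim_\Bbbk G_1$, so there is no graded isomorphism.

Assume that no $m_i$ divides another. The inclusions $\mathfrak m^n\subseteq I^n$ induce a surjection $G\to\mathcal F(I)$, and $(x,y)I^n$ is a monomial ideal. By (3.1), it suffices to show that
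$$m_k^pm_{k+1}^q\notin(x,y)I^{p+q}.$$

Neither of $m_k,m_{k+1}$ divides the other, so we can give $x$ and $y$ positive real weights for which both have weight $1$. Let $\lambda_i>0$ be the weight of $m_i$. By Lemma 1, $v_{i-1}-v_i+v_{i+1}$ is a positive integer multiple of $v_i$ for $1<i<s$. Hence $\lambda_{i-1}+\lambda_{i+1}\ge2\lambda_i$.

The differences $\lambda_{i+1}-\lambda_i$ are thus nondecreasing, and the one with $i=k$ is zero. It follows that $\lambda_i\ge1$ for all $i$. Every monomial of $(x,y)I^{p+q}$ therefore has weight greater than $p+q$, whereas $m_k^pm_{k+1}^q$ has weight exactly $p+q$. ∎

## 4. Betti numbers

**Lemma 3.** *Let $C=C^1\supseteq C^2\supseteq\dots\supseteq C^{N+1}=0$ be a filtration of a chain complex of vector spaces by subcomplexes. Suppose $C^n/C^{n+1}$ has no homology outside degree $r_n$, where $r_1\le\dots\le r_N$. Then*
$$\mathrm H_*(C)\cong\bigoplus_n \mathrm H_*(C^n/C^{n+1}).$$

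*Proof.* By induction on $N$, the claim holds for $C^2$. In particular, $C^2$ has no homology in degrees below $r_1$. In the long exact sequence of the pair $(C,C^2)$, the only connecting map that can have nonzero source is $\mathrm H_{r_1}(C/C^2)\to \mathrm H_{r_1-1}(C^2)$, and its target is zero. Hence $\mathrm H_*(C)\cong \mathrm H_*(C/C^2)\oplus \mathrm H_*(C^2)$. ∎

For $A\subseteq[s]$, write $t_A=\prod_{k\in A}t_k$.

**Proposition 4.** *For every nonzero $h\in H$ and every $i\geq 0$,*
$$\dim_\Bbbk\operatorname{Tor}_i^Q(S,\Bbbk)_h=\sum_{A\subseteq[s],\ |A|=i+1,\ \deg t_A=h}\operatorname{gap}(A).$$

*Proof.* The left side is computed by the degree-$h$ part $C$ of the Koszul complex of $m_1,\dots,m_s$ over $S$. This has a basis of elements $e_B\otimes\sigma$, in homological degree $|B|$, where $B\subseteq[s]$, the monomial $\sigma$ is standard, and $\deg(t_B\sigma)=h$. The differential is
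$$\partial(e_B\otimes\sigma)=\sum_{k\in B}\pm\, e_{B\setminus k}\otimes\overline{t_k\sigma},$$
where the bar denotes the standard monomial of the same degree.

Call $t_B\sigma$ the *label* of $e_B\otimes\sigma$. If $t_k\sigma$ is standard, the $k$-th term of the sum has the same label. Otherwise, by Lemma 2, its label is lexicographically smaller and at least as long.

List the monomials of degree $h$ as $\mu_1,\dots,\mu_N$, by increasing length, and in decreasing lexicographic order within each length. By the previous paragraph, the basis elements labelled $\mu_n,\dots,\mu_N$ span a subcomplex $C^n$.

Fix $\mu=\mu_n$. The quotient $D=C^n/C^{n+1}$ has one basis element $e_B$ for each $B$ such that $\mu/t_B$ is a standard monomial. Its differential is $e_B\mapsto\sum_{k\in B}\pm e_{B\setminus k}$, with the terms outside this basis omitted. There are two cases.

*Case 1: $t_k^2$ divides $\mu$ for some $k$.* Being standard depends only on which variables occur. So for $k\notin B$, the element $e_B$ is in the basis if and only if $e_{B\cup k}$ is. Exterior multiplication by $e_k$ is then a contracting homotopy, and $D$ is exact.

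*Case 2: $\mu=t_A$ is squarefree.* Here $A\ne\emptyset$, since $h\neq0$. Let $\Gamma$ be the graph on $A$ that joins consecutive integers. Then $e_B$ is in the basis exactly when $B\subseteq A$ and $A\setminus B$ is empty, a vertex of $\Gamma$, or an edge of $\Gamma$. Up to signs, $D$ is therefore the augmented cochain complex of $\Gamma$,
$$0\to\Bbbk\to\Bbbk^{\text{vertices}}\to\Bbbk^{\text{edges}}\to0,$$
placed in homological degrees $|A|$, $|A|-1$, $|A|-2$. The graph $\Gamma$ is a disjoint union of $\operatorname{gap}(A)+1$ paths. So the homology of $D$ lies in degree $|A|-1$ and has dimension $\operatorname{gap}(A)$.

In both cases, $C^n/C^{n+1}$ has no homology outside degree $r_n=|\mu_n|-1$. These numbers are nondecreasing, so Lemma 3 gives the formula. ∎

**Proof of (6) and (7).** In degree $h=0$, the only contribution to $\operatorname{Tor}^Q(S,\Bbbk)$ is $\operatorname{Tor}_0=\Bbbk$. A grading with $\deg m_k=d_k$ is a coarsening of the $H$-grading, so Proposition 4 gives (6). Substituting into
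$$\operatorname{HS}(z,S)=\frac{\sum_{i,j}(-1)^i\beta^Q_{i,j}(S)\,z^j}{\prod_k(1-z^{d_k})}$$
gives (7). ∎

**Proof of (3) and the rest of (4).** By Proposition 4, for $i\ge1$ the number $\beta_i^Q(S)$ counts the pairs consisting of a set $\{n_1<\dots<n_{i+1}\}\subseteq[s]$ and an index $\ell\in[i]$ with $n_{\ell+1}-n_\ell>1$. For fixed $\ell$, subtracting $1$ from $n_{\ell+1},\dots,n_{i+1}$ is a bijection onto the $(i+1)$-subsets of $[s-1]$. Hence
$$\beta_i^Q(S)=i\binom{s-1}{i+1}.$$

This vanishes for $i>s-2$. By the Auslander–Buchsbaum formula, $\operatorname{depth}S\ge2=\dim S$, so $S$ is Cohen–Macaulay. The Koszul property was proved in Section 3. ∎

**Proof of (8).** The reduced bar complex, with terms $\mathfrak m^{\otimes_\Bbbk i}$, computes $\operatorname{Tor}^S(\Bbbk,\Bbbk)$. It has a basis of tensors $\sigma_1\otimes\dots\otimes\sigma_i$ of nonconstant standard monomials, with finitely many in each degree $h\in H$. The differential multiplies adjacent factors. So by Lemma 2, the tensors of total length at least $n$ span a subcomplex.

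By (3.1), the $n$-th quotient of this filtration is the degree-$n$ part of the reduced bar complex of $G$. Since $G$ is Koszul, this quotient has no homology outside homological degree $n$. Applying Lemma 3 in each degree $h$ gives $\beta_i^S(\Bbbk)=\beta_i^G(\Bbbk)$.

There are $n(s-1)+1$ standard monomials of length $n$, so $\operatorname{HS}(z,G)=(1+(s-2)z)/(1-z)^2$. Therefore
$$\sum_{i\ge0}\beta_i^S(\Bbbk)\,z^i=\frac1{\operatorname{HS}(-z,G)}=\frac{(1+z)^2}{1-(s-2)z}.$$
For $i\ge2$, the coefficient of $z^i$ is $(s-2)^{i-2}(s-1)^2$. ∎
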